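\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ehi}{\varepsilon_{\rm hi}}
\begin{document}
\title{Mass Ejection and Nonlinear Stability in the Relativistic Collapse of Neutron Stars after a Hadron-Quark Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds, in full general relativity, on the spherical collapse that follows a hadron-quark phase transition. Shocks, density jumps and any conversion history are allowed. Below a barrier fixed by static models, an energy release $Q$ ejects at most a rest mass $Q/(\gamma-z)$ with Lorentz factor $\gamma$ or more, where $z$ bounds the surface redshift factor of the cold remnant. The remnant oscillates within limits that are also given by static models. Nonlinear radial stability up to the first mass maximum follows. These results hold for as long as the flow exists and does not make a small central ball highly compact. We show that the conservation laws alone cannot exclude this exception.
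\end{abstract}

\section{Introduction}

Neutron stars ($NSs$) contain the densest cold matter that can be observed, and their sudden rearrangements are candidate sources of gravitational waves, neutrinos and neutron-rich ejecta. One such event is expected if the core is compressed until its quarks are deconfined. The star then loses pressure support, contracts and bounces. It becomes a hybrid or a strange star, unless it ends as a black hole ($BH$).

This collapse has been simulated for particular equations of state and conversion prescriptions. Following \cite{lin}, Marranghello, de Araujo and Miranda \cite{mam} used a spherical Newtonian code and reported that the outer layers are expelled while the remnant pulsates. Ejecta were also computed in \cite{fryer,cheng}. Relativistic simulations were made in \cite{abdik} and, for migrations between twin stars, in \cite{haque}.

The energy release is known from static models \cite{bombaci,zdunik}. To turn it into a bound on the ejecta, one must know that a hot, moving remnant is at least as heavy as the cold star with the same baryon number. In Newtonian gravity, inequalities of this kind underlie the nonlinear stability theorems \cite{rein,lwz}. In general relativity the inequality fails without further restrictions, and Zel'dovich \cite{zel} showed that the barrier against collapse can be made arbitrarily small.

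Static relativistic stars are known to be critical points of the mass at fixed baryon number \cite{htww}. The second variation and the linear stability problem are well understood \cite{swz,fs,hlr,hl,hx}. For collisionless matter, a variational problem at fixed mass, akin to the one used below, was proposed in \cite{wol}. Its minimizers and their relation to static solutions are studied in \cite{ak,vlasov}.

Here we prove the missing inequality at finite amplitude, for equations of state with first-order transitions. We use one static star as an obstacle for the mass function, in the manner of the classical method of supersolutions. This gives bounds on the ejecta and on the oscillations seen in \cite{mam}, uniformly in time. To our knowledge it also gives the first nonlinear stability theorem for relativistic fluid stars, although a conditional one.

\section{Relativistic Hydrodynamical Collapse}

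We set $G=c=1$. Baryon number is measured in units of mass, so that the least energy per baryon at zero pressure is $1$. The metric is written as:
\begin{equation}
ds^2=-\alpha^2dt^2+\Gamma^{-2}dr^2+r^2d\Omega^2,\qquad \Gamma=\sqrt{1-2m/r}.
\end{equation}
With $dV=4\pi r^2dr$, the Hamiltonian constraint reads:
\begin{equation}
m(t,r)=\int_0^rE\,dV,\qquad E=(\ep+p)W^2-p+E_{\rm rad},
\end{equation}
where $\ep$ and $p$ are the energy density and pressure of the fluid, $v$ is its velocity, $W=(1-v^2)^{-1/2}$, and $E_{\rm rad}$ is the energy density of any radiation. The enclosed baryon number is:
\begin{equation}
a(t,r)=\int_0^r\frac{nW}{\Gamma}\,dV,
\end{equation}
where $n$ is the baryon density. The product $\Gamma W$ is constant for a freely moving shell. If $\Gamma W\ge1$, it is the Lorentz factor with which an outgoing shell reaches infinity.

A \emph{state} is a set of such fields with $2m<r$, with finite totals $M=m(\infty)$ and $N=a(\infty)>0$, and with
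\begin{equation}
p\ge0,\qquad E_{\rm rad}\ge0,\qquad \ep\ge\ep_0(n),\label{state}
\end{equation}
where $\ep_0(n)$ is the lowest energy density possible at baryon density $n$. Hot matter, metastable hadronic matter and partly converted matter all satisfy the last inequality.

A \emph{flow} is a family of states, for $0\le t<T\le\infty$, in which $M$ and $N$ are constant and $m(t,r)$ is continuous in $t$. Since $m$ is continuous and monotone in $r$, the continuity in $t$ is uniform in $r$. Nothing else about the dynamics will be used. Shocks, burning fronts and neutrino emission are therefore included, and the conversion may occur at any time and rate.

\section{Static Stars vs.\ Equation of State}

We take $\ep_0$ convex and continuously differentiable. The chemical potential and pressure of cold matter are $\mu=\ep_0'$ and $P=\mu n-\ep_0$. A linear piece of $\ep_0$ is a first-order transition. The inverse function $\nu=\ep_0^{-1}$ is concave, and we write $\mu(E)=1/\nu'(E)$. Conversely, $\ep(\mu)$ denotes the cold energy density, taken left-continuous, and $\ep(\mu)=P(\mu)=0$ for $\mu\le1$. We assume:
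\begin{itemize}
\item[(E1)] $\ep_0(n)=n+o(n^{4/3})$ as $n\to0$, and $\ep(\mu)$ is piecewise Lipschitz on compact subsets of $\mu>1$, with finitely many jumps;
\item[(E2)] $P\le w\ep$ for a constant $w\le1$;
\item[(E3)] above some density $\ehi$, $P$ is a $C^1$ function of $\ep$ with $dP/d\ep\ge s>0$.
\end{itemize}
By (E3), $\nu(E)/E\to0$ as $E\to\infty$. We fix a number $\kappa$ with
\begin{equation}
0<\kappa<\frac{4s}{4s+(1+w)^2}.\label{kappa}
\end{equation}
For an MIT bag core with $P\le\ep/3$ throughout, the right side is $3/7$. This is the value of $2m/r$ in the singular solution of \cite{mz}.

A \emph{static solution} solves the Tolman-Oppenheimer-Volkoff equations:
\begin{equation}
m'=4\pi r^2\ep(\mu),\qquad (\ln\mu)'=-\frac{m+4\pi r^3P(\mu)}{r^2\Gamma^2}.\label{tov}
\end{equation}
Where $m>0$, $\mu$ decreases strictly and can serve as the independent variable. The system is then locally Lipschitz in $(r,m)$, so a solution is determined by $(m,\mu)$ at one radius, even across density jumps. At the centre, the usual contraction argument gives one solution for each central value $\mu_c>1$. We call it a \emph{static star}, and its restriction to a ball a \emph{static core}.

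A static solution of bounded positive mass has a surface at finite radius. Otherwise $\mu\downarrow1$ and $\ln\mu\ge m/r$. Then (E1) gives $\ep\ge(\mu-1)^3\ge{\rm const}/r^3$ at large $r$, and the mass diverges.

Put $u=m/r$ and $q=4\pi r^2\ep$, so that $ru'=q-u$. Throughout, $C$ denotes a positive constant. If $\Gamma$ is bounded below, (\ref{tov}) and (E2) give:
\begin{equation}
0\le-(\ln\mu)'\le C\,(2u/r+u').\label{drop}
\end{equation}
Thus, if $m\le Ar^3$, the total drop of $\ln\mu$ inside radius $r$ is at most $CAr^2$. Where $\ep>\ehi$ and $2u\le\kappa$, the identity $dP=(\ep+P)\,d\ln\mu$ gives:
\begin{equation}
-\frac{r\ep'}{\ep}\le K(u+wq),\qquad K=\frac{1+w}{s(1-\kappa)}.
\end{equation}
Combining this with $ru'=q-u$ we obtain, in the same region,
\begin{align}
r\,(\ln q+Kwu)'&\ge2-K(1+w)\kappa/2\equiv\eta>0,\label{ly1}\\
\left(e^{Ku}/\ep\right)'&\le8\pi Ke^{K/2}\,r,\label{ly2}
\end{align}
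where $\eta>0$ is exactly condition (\ref{kappa}).

\section{Baryon Number vs.\ Gravitational Mass}

For a nondecreasing function $m(r)$ define:
\begin{equation}
\NN[m]=\int\frac{\nu(E)}{\Gamma}\,dV,\qquad E=\frac{m'}{4\pi r^2}.
\end{equation}
This is the baryon number of cold matter at rest with that mass function \cite{htww,swz}. In any state $E\ge\ep_0(n)W^2$ by (\ref{state}). By (E2), $d\ln\nu/d\ln E\ge1/(1+w)$. Hence $\nu(E)\ge nW^{1+\sigma}$ with $\sigma=(1-w)/(1+w)$, and on every radial interval
\begin{equation}
\NN[m]\ge\int W^\sigma da\ge\int\left(1+\frac{\sigma v^2}{2}\right)da.\label{kin}
\end{equation}

We now fix any static star of finite mass, for example the heaviest hybrid star, and call it the \emph{ceiling}. Its mass function is $\bar m(r)$, its mass $\bar M$ and its central chemical potential $\bar\mu_c$. For $m\le\bar m$, $\Gamma$ is bounded away from zero.

\medskip\noindent\textbf{Lemma 1.} \emph{Consider the nondecreasing functions $m\le b$ on $[r_a,r_b]\subset[0,\infty]$ with given end values $0\le m_a<m_b$, where $m_a\le b(r_a)$ and $m_b\le b(r_b)$. Suppose that either}
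\begin{itemize}
\item[(i)] \emph{$b=\bar m$ and $m_b<\bar M$; or}
\item[(ii)] \emph{$b=\kappa r/2$, $r_a=0$, $m_b<b(r_b)<\infty$ and $32\pi\ehi m_b^2<\kappa^3$.}
\end{itemize}
\emph{Then $\NN$ attains its maximum, and every maximizer is a static solution. If $r_a=0$, it has a finite central chemical potential. Unless it coincides with $b$, it satisfies $m<b$ on $(r_a,r_b)$.}

\medskip\noindent\emph{Proof.} We allow $dm$ to have a singular part, which carries no baryons. If $r_b=\infty$, we also allow a mass $m_b-m(\infty-)$ at infinity, and add this amount to $\NN$. Both will turn out to be absent from maximizers.

\emph{Step 1: existence.} By Helly's theorem, any sequence $m_k$ has a subsequence that converges pointwise to some $m$. Since $\nu$ is sublinear, the functions $\nu(E_k)$ are uniformly integrable on bounded intervals. We may therefore assume that they converge weakly in $L^1_{\rm loc}$ to some $D$. By convexity, for every compact interval $J$,
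\[
\int_J\ep_0(D)\,dV\le\liminf\int_JE_k\,dV\le\int_Jdm .
\]
Thus $D\le\nu(E)$ almost everywhere. Also $1/\Gamma_k\to1/\Gamma$ boundedly, so $\int\nu(E_k)\Gamma_k^{-1}dV\to\int D\,\Gamma^{-1}dV$ on bounded intervals. The region $r>L$, including infinity, contributes at most $(m_b-m_k(L))(1-2m_b/L)^{-1/2}$. Letting $k\to\infty$ and then $L\to\infty$ gives
\begin{equation}
\limsup\NN[m_k]\le\NN[m].\label{usc}
\end{equation}
This also holds if the end values vary and converge. So a maximizer exists, and from now on $m$ denotes any maximizer.

\emph{Step 2: moving mass.} Define
\[
\lambda=\frac1{\mu(E)\Gamma},\qquad H(r)=\int_r^{r_b}\frac{4\pi r'\nu(E)}{\Gamma^3}\,dr',\qquad \psi=\lambda+H .
\]
Since $0<\nu'\le1$, we can differentiate $\NN$ under the integral when a small mass is moved between sets away from $r=0$. Per unit mass, increasing the density at $r$ gains $\psi(r)$ and decreasing it costs $\psi(r)$. Removing singular mass costs $H(r)$, and removing mass from infinity costs $1$. Outward moves always respect $m\le b$, so
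\begin{equation}
\psi(r'')\le\psi(r')\quad\mbox{for almost all $r'<r''$ with $E(r')>0$}.\label{mono}
\end{equation}

Suppose there is singular mass in $[r_a,r_b)$. Then some $x>0$ in this range has singular mass in every interval $[x-h,x]$. Moving it outward shows that $\psi(r)\le H(x)$ for almost all $r>x$. Since $\nu=(E+P)/\mu\le2E\Gamma\lambda$, this means
\[
\lambda(r)\le\int_x^r8\pi r'E\,\Gamma^{-2}\lambda\,dr'.
\]
Gronwall's inequality gives $\lambda=0$, which is impossible. A jump at a finite $r_b$ is also excluded, because spreading part of it just inside $r_b$ gains $\psi>0$. Hence $m$ is absolutely continuous at finite radii.

\emph{Step 3: away from the obstacle.} In an open interval where $m<b$, mass can be moved both ways. Unless the interval is empty of matter, there is a constant $\psi_0$ with $\psi=\psi_0$ where $E>0$ and $\psi\le\psi_0$ where $E=0$. Define $\hat\mu$ by $1/(\hat\mu\Gamma)=\psi_0-H$. Then $\hat\mu=\mu(E)$ where $E>0$, and $\hat\mu\le1$ where $E=0$. Differentiating,
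\[
(\ln\hat\mu)'=-\frac{4\pi r(E+P)}{\Gamma^2}-\frac{m-4\pi r^3E}{r^2\Gamma^2}=-\frac{m+4\pi r^3P}{r^2\Gamma^2}.
\]
So $\hat\mu$ decreases strictly where $m>0$, and it passes each transition value at most once there. Therefore $E=\ep(\hat\mu)$ almost everywhere, and $(m,\hat\mu)$ is a static solution.

\emph{Step 4: contact.} Suppose $m(x)=b(x)$ at an interior point. Near $x$ the obstacle has a density $E_b=b'/4\pi r^2$ and a continuous chemical potential $\mu_b=\mu(E_b)>1$. In case (i) this follows from $m_b<\bar M$. In case (ii), $\kappa x/2\le m_b$ gives $E_b(x)>\ehi$.

Since $m$ reaches $b$ from below, $E\ge E_b$ on a set of positive measure in every left neighbourhood of $x$. Suppose an interval with $m<b$ begins at $x$. By (\ref{mono}), it contains matter and its static solution starts with $\hat\mu(x+)\ge\mu_b(x)$. Strict inequality would carry $m$ above $b$, so equality holds. In case (i), uniqueness then gives $m=b$ on the interval, a contradiction. In case (ii), $q=u=\kappa/2$ and $u'=0$ at $x$. By (\ref{ly1}), $m'=q>\kappa/2$ just beyond $x$, again a contradiction.

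Thus an interior contact persists up to $r_b$. This can only happen in case (i). If such a contact began at an interior point $x$, the solution on its left would arrive with $\hat\mu(x-)\ge\mu_b(x)$, while (\ref{mono}) gives the opposite inequality. Uniqueness would give $m=b$ on the left too. So either $m\equiv b$ or there is no interior contact.

\emph{Step 5: infinity.} Let $r_b=\infty$. If $m(\infty-)>0$, the matter ends at a finite radius, and beyond it $\psi=1/\Gamma>1$. Any mass at infinity could then be brought to a large finite radius with a gain, so there is none. If $m(\infty-)=0$, then $\NN=m_b$. But by (E1), a uniform density on $[r_a,L]$ gives $\NN\ge(1-o(1/L))(m_b+m_b^2/2L)$. For large $L$ this profile is admissible and has $\NN>m_b$.

\emph{Step 6: the centre.} Let $r_a=0$. In case (i), $u=O(r^2)$, so $\hat\mu$ is bounded by (\ref{drop}). In case (ii), suppose $\hat\mu$ is unbounded. Then (\ref{ly1}) holds near $r=0$ and gives $q=O(r^\eta)$. Hence $u=O(r^\eta)$, and (\ref{drop}) shows that $\hat\mu$ is bounded after all. \hfill$\square$

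\medskip
For $0<M<\bar M$, let $N_s(M)$ be the maximum of $\NN$ over all $m\le\bar m$ of total mass $M$, and put $N_s(0)=0$. We call the maximizers \emph{ground states}. By Lemma 1, they are the most tightly bound static stars of mass $M$ under the ceiling.

Adding mass at infinity shows that $N_s$ increases. For $\theta<1$ we have $\nu(\theta E)\ge\theta\nu(E)$, so rescaling $m$ gives $N_s(\theta M)\ge[1-C(1-\theta)]N_s(M)$. Hence $N_s$ is Lipschitz. Adding mass just outside the surface $R$ of a ground state, where $\psi=1/\Gamma$, gives one side of the familiar first law \cite{htww}:
\begin{equation}
\frac{dN_s}{dM}\ge\left(1-\frac{2M}{R}\right)^{-1/2}>1\quad\mbox{for almost all }M.\label{first}
\end{equation}

At fixed $M$, let $U(r,y)$ be the maximum of $\NN$ under the additional condition $m(r)=y$. By Lemma 1, it is attained by a static core joined at $r$ to a static envelope, generally with a pressure jump. It can therefore be computed from (\ref{tov}) alone.

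A converging shock may push $m$ above $\bar m$ near the centre, so this region needs separate treatment. We call $(r_0,y_0)$ a \emph{gate} if
\[
0<y_0<\min\{M,\bar m(r_0),\kappa r_0/2\},\qquad 32\pi\ehi y_0^2<\kappa^3,
\]
and if every static core on $[0,r_0]$ with $m(r_0)\le y_0$ and $2m/r\le\kappa$ lies under the ceiling. The \emph{barrier} of the gate is:
\begin{equation}
N_b=\max\Big\{U(r_0,y_0),\ \sup_{r\ge r_0,\ \bar m(r)\le M}U(r,\bar m(r))\Big\}.\label{barrier}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Let $m_*$, with central chemical potential $\mu_*$, be the only ground state of mass $M_*$. There are constants $\ep_1>\ep(\mu_*)$ and $C_0>0$ with the following property. For all small $r_0$ and all $M$ near $M_*$, the choice $y_0=\frac{4\pi}3\ep_1r_0^3$ gives a gate, and}
\begin{equation}
N_s(M)-N_b\ge C_0r_0^3.\label{gap}
\end{equation}

\noindent\emph{Proof.} Since $m_*<\bar m$, we have $\mu_*<\bar\mu_c$. Choose $\mu_*<\mu_0<\mu_1<\mu_2<\mu_3<\bar\mu_c$ and put $\ep_1=\ep(\mu_1)$. The inequalities required of $y_0$ hold for small $r_0$.

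Consider a static core with $2m/r\le\kappa$. If $\mu_c<\mu_3$, it is less dense than the ceiling on $[0,r_0]$ and lies under it. If $\mu_c\ge\mu_3$, fix $\ep_+>\max\{\ehi,\ep(\mu_3)\}$. When the central density is at most $4\ep_+$, (\ref{drop}) gives $\mu\ge\mu_2$ on $[0,r_0]$. When it is larger, (\ref{ly2}) gives $1/\ep\le1/(4\ep_+)+Cr^2$, so $\ep\ge2\ep_+$ on $[0,r_0]$. In both cases $m(r_0)>y_0$. The smallness required of $r_0$ is independent of $\mu_c$, so we have a gate.

Suppose (\ref{gap}) fails. Then there are gates with $r_0\to0$, masses $M_k\to M_*$ and points $(r_k,y_k)$ from (\ref{barrier}) for which $N_s(M_k)-U(r_k,y_k)$ is both $o(1)$ and $o(r_k^3)$. Let $m_k$ attain $U(r_k,y_k)$. By (\ref{usc}), a subsequence converges to $m_*$. The convergence is uniform, because the functions are monotone and the limit is continuous on $[0,\infty]$. As $m_*$ does not touch the ceiling, $r_k\to0$.

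For large $k$, the mean density $e$ of $m_k$ inside $r_k$ lies in $[\ep(\mu_1),\ep(\bar\mu_c)]$. Outside $r_k$ the density is at most $\ep(\mu_0)$. Indeed, if the envelopes started with $\mu\ge\mu_0$, (\ref{drop}) would keep $\mu\ge(\mu_0+\mu_*)/2$ up to a fixed radius, contradicting $m_k\to m_*$.

Let $e'\le\ep(\mu_0)$ be the mean density between $r_k$ and $2r_k$. Make the density uniform inside $2r_k$, keeping the mass there fixed. The new density is at most $[\ep(\bar\mu_c)+7\ep(\mu_0)]/8$, so the profile stays under the ceiling for large $k$. In this ball $\Gamma=1-O(r_k^2)$. By Jensen's inequality, $\NN$ increases by at least
\[
\frac{32\pi}3r_k^3\left[\nu\Big(\frac{e+7e'}8\Big)-\frac{\nu(e)+7\nu(e')}8-O(r_k^2)\right].
\]
The concave function $\nu$ has different slopes at $\ep(\mu_0)$ and $\ep(\mu_1)$, so the bracket has a positive lower bound. This contradicts $N_s(M_k)-\NN[m_k]=o(r_k^3)$. \hfill$\square$

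\section{Analytical Results and Conclusions}

Fix $M<\bar M$ and a gate. We call a state of mass $M$ \emph{confined} if $m(r_0)<y_0$ and $m<\bar m$ for $r\ge r_0$. The \emph{central condition} is:
\begin{equation}
2m/r\le\kappa\quad\mbox{for}\quad r\le r_1\equiv2y_0/\kappa.\label{centre}
\end{equation}
It puts no upper limit on the density. For the gates of Lemma 2, $r_1$ is of order $r_0^3$.

\medskip\noindent\textbf{Theorem.} \emph{(a) A confined state that satisfies (\ref{centre}) obeys, for every $r\ge r_0$,}
\begin{align}
U(r,m(r))&\ge N,\label{amp}\\
\frac\sigma2\int v^2da&\le N_s(M)-N.\label{vel}
\end{align}
\emph{If the matter outside $r$ has $\Gamma W\ge\gamma>0$, its baryon number $X=N-a(r)$ obeys}
\begin{equation}
N-X\le N_s(M-\gamma X).\label{ej}
\end{equation}
\emph{(b) If $N>N_b$, a flow that starts confined stays confined for as long as (\ref{centre}) holds. During that time (\ref{amp})--(\ref{ej}) hold and $2m/r\le\max\{\kappa,\sup2\bar m/r\}<1$ everywhere.}

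\medskip\noindent\emph{Proof.} (a) We use only $m(r_0)\le y_0$ and $m\le\bar m$ for $r\ge r_0$. On $[r_1,r_0]$ we have $m\le y_0\le\kappa r/2$, so $m\le\kappa r/2$ on all of $[0,r_0]$. If $m(r_0)>0$, replace $m$ there by a maximizer from Lemma 1(ii) with the same end value. This is a static core, and by the definition of a gate it lies under the ceiling. The resulting profile $\tilde m$ has $\tilde m\le\bar m$ everywhere and equals $m$ for $r\ge r_0$. Therefore
\[
\NN[m]\le\NN[\tilde m]\le U(r,m(r))\le N_s(M),
\]
and (\ref{kin}) gives (\ref{amp}) and (\ref{vel}).

Cutting $\tilde m$ off at $r$ and continuing it by vacuum gives, in the same way, $a(r)\le N_s(m(r))$. Since $E\ge nW^2$,
\[
M-m(r)\ge\int_{r'>r}\Gamma W\,da\ge\gamma X .
\]
As $N_s$ increases, (\ref{ej}) follows.

(b) Because $M<\bar M$, confinement is an open condition on $m$ in the uniform norm. At the first time it fails, the weak inequalities used in (a) still hold, and the graph of $m$ passes through one of the points in (\ref{barrier}). Then (\ref{amp}) gives $N\le N_b$, a contradiction. \hfill$\square$

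\medskip
The energy release $Q\ge0$ is defined by $N_s(M-Q)=N$. It is the usual mass difference between the progenitor and the cold star with the same baryon number.

\medskip\noindent\textbf{Corollary 1 (mass ejection).} \emph{Let $\gamma\ge1>z$. Suppose the ground states with masses $M'$ between $M-\gamma Q/(\gamma-z)$ and $M-Q$ have radii $R'$ with $\sqrt{1-2M'/R'}\le z$. Then, in the setting of the Theorem,}
\begin{equation}
X\le\frac{Q}{\gamma-z}.\label{main}
\end{equation}
\emph{If part (b) applies for all time, the total baryon number that escapes to infinity obeys this bound with $\gamma=1$.}

\medskip\noindent\emph{Proof.} Put $X_1=Q/(\gamma-z)$, so that $\gamma X_1-Q=zX_1$. If $X>X_1$, then (\ref{first}) gives
\[
N-N_s(M-\gamma X)>\frac{\gamma X_1-Q}{z}+\gamma(X-X_1)\ge X,
\]
contrary to (\ref{ej}). All matter outside a large radius $r$ has $\Gamma W\ge\sqrt{1-2M/r}$. By continuity of $N_s$, the escaping baryon number $\lim_{r\to\infty}\limsup_{t\to\infty}[N-a(t,r)]$ satisfies (\ref{ej}) with $\gamma=1$. \hfill$\square$

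\medskip\noindent\textbf{Corollary 2 (nonlinear stability).} \emph{Let $m_*$ be the only ground state of its mass, with baryon number $N_*$. There are a constant $C$ and a function $\omega(d)$, tending to $0$ with $d$, such that the following holds for small $d>0$. If a flow starts with}
\[
|N-N_*|+\sup_r|m(0,r)-m_*(r)|\le d,
\]
\emph{then, for as long as $2m/r\le\kappa$ in the ball $r\le Cd$, the Theorem applies and}
\[
\sup_r|m(t,r)-m_*(r)|\le\omega(d),\qquad \sigma\int v^2da\le Cd .
\]

\noindent\emph{Proof.} Take the gate of Lemma 2 with $r_0^3=C_1d$, so that $y_0$ and $r_1$ are of order $d$. Both $y_0-m_*(r_0)$ and $\inf_{r\ge r_0}(\bar m-m_*)$ exceed a fixed multiple of $r_0^3$. For large $C_1$ the initial state is therefore confined. Since $N_s$ is Lipschitz, $N_s(M)-N=O(d)$, and (\ref{gap}) gives $N>N_b$ for large $C_1$. So the Theorem applies, and (\ref{vel}) bounds the velocity.

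At each time, the profile $\tilde m$ of its proof lies under the ceiling, has mass within $d$ of $M_*$, and has $\NN[\tilde m]\ge N_*-d$. By (\ref{usc}) and uniqueness, all such profiles tend uniformly to $m_*$ as $d\to0$. Finally, $|m-\tilde m|\le y_0$. \hfill$\square$

\medskip
The uniqueness hypothesis can be read from the mass curve. Suppose a star is heavier than all stars of lower central density, and the mass continues to increase strictly just beyond it. Take a slightly denser star as the ceiling. A ground state is a static star with $\mu_c\le\bar\mu_c$, so it can only be the given star. Corollary 2 thus covers every star before the first mass maximum, including hybrid stars with a density jump and bare strange stars. When two twins of equal mass lie under the ceiling, it covers the one that is the unique ground state.

Inequality (\ref{amp}) limits the ringing at finite amplitude. The mass inside each radius $r\ge r_0$ must remain in the connected component of $\{y:U(r,y)\ge N\}$ in which it starts. In particular, a migration between twins such as those in \cite{haque} is excluded when their profiles lie in different components at one radius.

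\medskip
Three constructions show how far the conservation laws can go.

First, (\ref{amp}) is optimal among states under the ceiling. If $U(r,y)\ge N$, take the corresponding maximizer at rest. Heat it, lowering $n$ by a constant factor at fixed $E$, until its baryon number is $N$. This is a state with the given $M$ and $N$ and with $m(r)=y$.

Second, (\ref{ej}) is optimal in the same sense. Let $\gamma\ge1$ and $0<N-X<N_s(M-\gamma X)$. The ground state with $N-X$ baryons has a mass $M-\gamma'X$ with $\gamma'>\gamma$. Put the remaining mass in a cold, dilute shell beyond the surface of the ceiling, and choose its velocity so that $dm/da=\gamma'$. The shell holds $X$ baryons. As its density tends to zero, $\Gamma W\to\gamma'>\gamma$.

Third, the central condition cannot be deduced from the conservation laws. This is a version of Zel'dovich's argument \cite{zel}. Let $m_*$ be a ground state, let $N=N_*-d$, and put $h=d\,\min\Gamma_*$, where $\Gamma_*$ belongs to $m_*$. The profiles
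\[
m_\theta=\max\{m_*,\min(\theta r/2,h)\},\qquad 0\le\theta<1,
\]
differ from $m_*$ only where $m_*<h$, and that region holds at most $d$ baryons of the ground state. Hence $\NN[m_\theta]\ge N$. After heating, these profiles form a continuous family of states with constant $M$ and $N$, along which $2m/r\to1$ at a radius of order $d$. The size of the exceptional ball in Corollary 2 is therefore of the right order.

\medskip
The results remain conditional. We have assumed spherical symmetry, and we have proved neither that solutions of the hydrodynamic equations exist for all time nor that they satisfy (\ref{centre}). For a large energy release, confinement and $N>N_b$ must be checked by integrating (\ref{tov}) for the chosen equation of state. The bounds are upper limits, and they do not say how the energy is shared among the modes.

Below the barrier, the transition can produce a $BH$ only by first focusing matter at the centre, and otherwise its ejecta are limited by (\ref{main}). Take $Q=10^{51}$~erg and cold remnants with $2M/R\ge0.36$, so that $z=0.8$. Then at most $2.8\times10^{-3}M_\odot$ escapes, and an outer layer with $\gamma\ge40$ holds less than $1.5\times10^{-5}M_\odot$, however the conversion proceeds. Conversely, a future observation of $10^{-2}M_\odot$ of ejecta from such a star would require $Q>3.5\times10^{51}$~erg, which constrains the equation of state without a model of the conversion.

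\end{document}
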